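# Linear instability implies orbital instability for Schrödinger equations under a one-sided condition, with applications to excited states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgiev and Ohta proved that linearly unstable standing waves of nonlinear Schrödinger equations are orbitally unstable, provided that the frequency is positive and the nonlinearity is energy-subcritical with Hölder continuous derivative. We replace these assumptions by a one-sided convexity condition. The result covers merely $C^1$, energy-critical, logarithmic and zero-mass problems, as well as defocusing terms of any supercritical power. It applies to arbitrary complex-valued bound states and needs no well-posedness theory. It gives the sharp escape rate and a solution emanating from the wave. We also prove unconditional instability of real radial excited states of the pure power equation in the mass-subcritical range: all of them if $p\le 1+\frac1{6N}$, and those with sufficiently many nodes for every $p<1+\frac4N$.

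## 1. Introduction

### 1.1 Known results

Consider a standing wave $e^{i\omega t}\varphi(x)$ of
$$i\partial_tu+\Delta u+g(|u|^2)u=0,\qquad x\in\mathbb R^N .$$
Georgiev and Ohta [11] proved that linear instability implies orbital instability in every dimension. They assume that $\omega>0$ and that the nonlinearity is a sum of two energy-subcritical terms whose derivatives vanish at $0$ and satisfy Hölder estimates of power type. Their proof uses Strichartz estimates and $H^2$ regularity. To my knowledge this is still the best general theorem for non-smooth nonlinearities in arbitrary dimension.

Later work goes in three directions.

* **Smooth equations.** Côte and Le Coz [7] constructed solutions converging exponentially to linearly unstable bound states. Shatah and Zeng [21] constructed unstable manifolds for a broad class of PDEs, including quasilinear ones, whose vector fields are smooth on a scale of higher-order spaces.
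* **Abstract Hamiltonian theory.** Lin and Zeng [18] proved exponential trichotomy for linear Hamiltonian flows of finite Morse index. Chiron [6, Appendix B] gave an abstract passage from linear to orbital instability.
* **Particular waves outside the scope of [11].** Fukaya and Hayashi [10] treat zero-frequency double-power ground states by a variational method. Ardila [1] treats an explicit positive wave of an inhomogeneous logarithmic equation, using an ejection argument for weak solutions.

For $g(|u|^2)=|u|^{p-1}$, real radial bound states are linearly unstable when $p>1+4/N$ (Grillakis [12]; see also Jones [14]). Excited states are expected to be unstable much more generally [7], and Cuccagna [8] proves this under Fermi golden rule hypotheses. I know of no earlier unconditional result for real radial excited states of the pure power equation with $p<1+4/N$.

### 1.2 The main theorem

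Identify $\mathbb C$ with $\mathbb R^2$. Put $J=-i$, $\langle u,v\rangle=\operatorname{Re}\int u\bar v$ and $\mathcal D=C_c^\infty(\mathbb R^N,\mathbb C)$. After replacing $u$ by $e^{-i\omega t}u$, the equation is
$$\partial_tu=J(-\Delta u+\nabla G(u)),\qquad G(z)=\frac\omega2|z|^2-\frac12\int_0^{|z|^2}g ,\tag{1}$$
and $\varphi$ is a stationary solution. We assume $G\in C^1(\mathbb C)$. For constants $C_0,\alpha>0$ let
$$\Phi(z)=C_0|z|^{2N/(N-2)}\quad(N\ge3),\qquad \Phi(z)=C_0\big(e^{\alpha|z|^2}-1-\alpha|z|^2\big)\quad(N\le2).$$

**(A1)** For some $C_0,\alpha$ and some $\mu\ge0$, with $\mu>0$ if $N\le2$, the function $\Psi=G-\frac\mu2|z|^2+\Phi$ is convex.

**(A2)** $|\nabla G(z)|=o(|G(z)|+\Phi(z))$ as $|z|\to\infty$.

Let $Y$ be the completion of $\mathcal D$ for $\|v\|_Y^2=\|\nabla v\|_2^2+\mu\|v\|_2^2$. Thus $Y=H^1$ or $Y=\dot H^1$.

**(A3)** $\varphi\in Y\cap L^\infty_{\rm loc}$ is a stationary solution, $\nabla G$ is differentiable at $\varphi(x)$ for a.e. $x$, and
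$$\Lambda(x):=\sup_{0<|z|\le1}\frac{|\nabla G(\varphi(x)+z)-\nabla G(\varphi(x))|}{|z|}$$
belongs to $L^s_{\rm loc}$ for some $s\ge2$ with $s>N/2$.

The structural assumption is (A1). Condition (A2) gives the equation a meaning at finite energy, and (A3) does the same for its linearization. The last two requirements of (A3) are automatic if $\nabla G\in C^1$.

The hypotheses of [11] imply (A1)–(A3) with $\mu=\omega/2$. The following cases are also covered, for every locally bounded stationary solution in $Y$. None is covered by [11].

1. $\omega>0$ and any $C^1$ nonlinearity whose derivative vanishes at $0$ and is $O(|z|^{4/(N-2)})$ at infinity, or $O(e^{C|z|^2})$ if $N\le2$. This includes energy-critical growth, and no modulus of continuity is needed.
2. $\omega>0$ and $g(|u|^2)=|u|^{p-1}-|u|^{q-1}$, for all $1<p<q<\infty$ and all $N$.
3. $\omega=0$, $N\ge3$, and either $g(|u|^2)=|u|^{4/(N-2)}$, or $g(|u|^2)=|u|^{q-1}-|u|^{p-1}$ with $1<p<q\le\frac{N+2}{N-2}$.
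4. $g(|u|^2)=\log|u|$, provided $\log|\varphi|\in L^s_{\rm loc}$. Here $\mu=1$, and $\Lambda\le C(1+|\log|\varphi||)$. The nonlinearity is not even Lipschitz.

**The linearization.** Put $V=D^2G(\varphi)$, $V_\Psi=D^2\Psi(\varphi)\ge0$ and $H=-\Delta+V$. The form domain of $H$ is the Hilbert space
$$X=\Big\{v\in Y:\ \|v\|_X^2:=\|v\|_Y^2+\int V_\Psi v\cdot v<\infty\Big\}.$$
We call $\lambda$ an *eigenvalue* if $JHe=\lambda e$ in distributions for some $e\neq0$ in the complexification of $X$. Let $\lambda_*$ be the supremum of $0$ and the real parts of the eigenvalues. Linear instability means $\lambda_*>0$. In the setting of [11], $X=H^1$ and this is their hypothesis (H3).

**Solutions.** The action is
$$S(u)=\int\Big(\tfrac12|\nabla u|^2+G(u)\Big)=\tfrac12\|u\|_Y^2+\int\Psi(u)-\int\Phi(u)\in(-\infty,\infty].$$
A *weak solution* is a weakly continuous $Y$-valued function with $\nabla G(u)\in L^1_{\rm loc}$ in space-time that solves (1) in distributions. It is *admissible* on $[0,T]$ if $S(u(t))\le S(u(0))<\infty$ for all $t$. Finite-action solutions conserving mass and energy are admissible.

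Let $\mathcal O$ be the set of all stationary solutions in $Y$ with the same action and the same $Y$-norm as $\varphi$. It contains the orbit of $\varphi$ under phase shifts, translations and rotations, and under dilations in the scale-invariant case.

**Theorem 1.** *Assume (A1)–(A3). Then $\lambda_*<\infty$. If $0<\gamma<\lambda_*$, there are $\zeta\in\mathcal D$, a ball $\Omega$ and $\varepsilon,C>0$ such that the following hold for all small $\delta>0$, with $T_\delta=\gamma^{-1}\log(1/\delta)$.*

*(a) No admissible solution on $[0,T_\delta]$ with $u(0)=\varphi+\delta\zeta$ satisfies $\operatorname{dist}_Y(u(t),\mathcal O)<\varepsilon$ for all $t$. In particular, the standing wave is orbitally unstable.*

*(b) There is an admissible solution with $u(0)=\varphi+\delta\zeta$ on an interval $[0,t_\delta]$, $t_\delta\le T_\delta$, such that $\operatorname{dist}_{L^2(\Omega)}(u(t_\delta),\mathcal O)\ge\varepsilon$.*

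*(c) There is a weak solution on $(-\infty,0]$ with*
$$S(u(t))\le S(\varphi),\qquad \|u(t)-\varphi\|_Y\le Ce^{\gamma t},\qquad \operatorname{dist}_{L^2(\Omega)}(u(0),\mathcal O)\ge\varepsilon .$$

*Conversely, if $\gamma>\lambda_*$, there are $c,C>0$ with the following property.*

*(d) Let $u\in C([0,T],Y)$ be admissible and put $\delta=\|u(0)-\varphi\|_Y+|S(u(0))-S(\varphi)|^{1/2}$. Then $\|u(t)-\varphi\|_Y\le C\delta e^{\gamma t}$ as long as $\delta e^{\gamma t}\le c$.*

Thus $\lambda_*$ is the exact nonlinear escape rate. Part (a) contains the main theorem of [11]. In that setting weak $H^1$ solutions are unique [4, Chapter 4], so (b) and (c) concern the usual solutions.

### 1.3 Excited states

In the next theorem linear instability is a conclusion. For $N\ge2$ and $1<p<\frac{N+2}{N-2}$, the equation
$$-\Delta\varphi+\varphi=|\varphi|^{p-1}\varphi\tag{2}$$
has real radial solutions with any prescribed number $k$ of sign changes [15]. Other frequencies reduce to (2) by scaling. Put
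$$b=\frac{p-1}{p+1},\qquad \beta=\frac{Nb}2<1 .$$

**Theorem 2.** *Let $N\ge2$ and let $\varphi\in H^1\setminus\{0\}$ be a real solution of (2). In each of the following cases $JH$ has a positive eigenvalue, so the wave is orbitally unstable.*

*(i) $p\le1+\frac1{6N}$, and $\varphi$ is radial and changes sign.*

*(ii) $p<3$, and $\varphi$ is radial with $k$ sign changes, where*
$$k+1\ge\frac1{1-\beta}\Big(\frac4{(1-2b)(1-\beta)}\Big)^{N/2}.$$

*(iii) $p>1+4/N$, with no symmetry assumption.*

*The same conclusion holds for $i\partial_tu+\Delta u+u\log|u|=0$ in the following case.*

*(iv) $\varphi$ is a real radial $C^2$ stationary solution that tends to $0$ at infinity and has $k\ge2^N$ sign changes.*

The range of $p$ in (ii) contains the whole mass-subcritical range. By (i) and [5, 16], *for $1<p\le1+\frac1{6N}$ a radial standing wave is orbitally stable if and only if it is the ground state.* Part (iii) is a short by-product, close in spirit to [12]. It removes radial symmetry from the application given in [11].

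We do not treat zero mass in dimensions $N\le2$. For $1+\frac1{6N}<p<1+\frac4N$, Theorem 2 leaves finitely many values of $k$ open.

### 1.4 Method

We construct a Chetaev function depending on finitely many quantities $\langle u-\varphi,\xi_i\rangle$ with $\xi_i\in\mathcal D$. The equation is only tested against fixed test functions, and the action controls everything else.

Using the energy to control the centre directions is an idea found in Bates–Jones [2] and Nakanishi–Schlag [19], and for weak solutions in [1]. Our construction needs no information on the kernel, the value of the Morse index, or the imaginary spectrum. Theorem 2 uses commutator sum rules in the spirit of Harrell–Stubbe [13], and Nasibov's method of estimating Sobolev constants [20].

## 2. The action near $\varphi$

The function $\Psi$ is radial and convex with $\Psi(0)=0$, so $\Psi\ge0$. Doubling $C_0$, we may assume $\Psi\ge\Phi/2$. By (4) below, this does not change the space $X$. Now (A2) gives
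$$|\nabla G(z)|=o(\Psi(z))\quad\text{as }|z|\to\infty.\tag{3}$$

Let $\Theta(z)=\sup_{|y|\le2|z|}|D^2\Phi(y)|$, so that $|D^2\Phi(z+w)|\le\Theta(z)+\Theta(w)$. Let $d=N/2$ if $N\ge3$ and $d=2$ otherwise. By the Sobolev and Moser–Trudinger inequalities, $\Theta(u)\in L^d$ for every $u\in Y$, and $\|\Theta(u)\|_d\to0$ as $\|u\|_Y\to0$. Moreover
$$\int\Theta(u)|w|^2\le C\|\Theta(u)\|_d\|w\|_Y^2 .\tag{4}$$
The left side is weakly sequentially continuous in $w\in Y$, as one sees by approximating $\Theta(u)$ in $L^d$ by bounded compactly supported functions.

There are $r_0>0$ and a finite sum $m(w)=\sum_j\langle w,\psi_j\rangle^2$, with $\psi_j\in\mathcal D$, such that
$$\int\Theta(\varphi)|w|^2\le\tfrac14\|w\|_Y^2+m(w),\qquad \int\Theta(v)|w|^2\le\tfrac14\|w\|_Y^2\quad\text{if }\|v\|_Y\le r_0 .\tag{5}$$
The second inequality follows from (4). For the first, take a dense sequence $(\eta_j)$ in $\mathcal D$ and try $m=n\sum_{j\le n}\langle\cdot,\eta_j\rangle^2$. Failure for all $n$ would give unit vectors $w_n\rightharpoonup0$ with $\int\Theta(\varphi)|w_n|^2\ge\frac14$, which is impossible.

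Write
$$\Sigma(v)=S(\varphi+v)-S(\varphi),\qquad R_F(v)=F(\varphi+v)-F(\varphi)-\nabla F(\varphi)\cdot v .$$
Note that $R_\Psi\ge0$. Let $\chi_n=\chi(\cdot/n)$ be standard cutoffs with $0\le\chi\le1$. Then $\chi_nv\to v$ in $Y$ for $v\in Y$, and likewise in $X$.

**Lemma 3.** *We have $S(\varphi)<\infty$. If $S(\varphi+v)<\infty$, then*
$$\Sigma(v)=\tfrac12\|v\|_Y^2+\int R_\Psi(v)-\int R_\Phi(v).\tag{6}$$
*If also $\|v\|_Y\le r_0$, then*
$$\rho(v)^2:=2\Sigma(v)+m(v)\ge\tfrac12\|v\|_Y^2+2\int R_\Psi(v).\tag{7}$$
*Finally, $\Sigma$ is weakly sequentially lower semicontinuous on the ball $\|v\|_Y\le r_0$.*

*Proof.* For compactly supported $w\in Y$, the stationary equation gives
$$(\varphi,w)_Y+\int\nabla\Psi(\varphi)\cdot w-\int\nabla\Phi(\varphi)\cdot w=0 .\tag{8}$$
Here $\nabla\Phi(\varphi)\in Y^*$ by (4). Take $w=\chi_n\varphi$. Since $\nabla\Psi(z)\cdot z\ge\Psi(z)\ge0$, Fatou's lemma shows that $\nabla\Psi(\varphi)\cdot\varphi$ and $\Psi(\varphi)$ are integrable.

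As $\Psi$ is convex and even,
$$|\nabla\Psi(\varphi)\cdot u|\le\Psi(u)+\nabla\Psi(\varphi)\cdot\varphi .$$
So if $u=\varphi+v$ has finite action, (8) extends to $w=v$ by dominated convergence. This proves (6). Taylor's formula and (5) give $2\int R_\Phi(v)\le\frac12\|v\|_Y^2+m(v)$, which proves (7).

By (5) again, on the ball the functional
$$v\mapsto\tfrac12\|\varphi+v\|_Y^2-\int\Phi(\varphi+v)+\tfrac12m(v)$$
lies above each of its tangent planes, and these are continuous. It is therefore weakly lower semicontinuous there. The form $m$ is weakly continuous, and Fatou's lemma handles $\int\Psi(\varphi+v)$. ∎

For $v$ with $S(\varphi+v)<\infty$, define the distribution
$$\mathcal N(v)=J\big(-\Delta v+\nabla G(\varphi+v)-\nabla G(\varphi)\big).$$
Equation (1) for $u=\varphi+v$ reads $\partial_tv=\mathcal N(v)$. The next lemma replaces the usual superlinear estimate of the remainder.

**Lemma 4.** *Let $\|v_n\|_Y\le r_0$ and $0<\rho_n:=\rho(v_n)\to0$. Along a subsequence, $v_n/\rho_n\rightharpoonup w$ in $Y$, where $w\in X$ and $\|w\|_X^2\le2$, and $\mathcal N(v_n)/\rho_n\to JHw$ in distributions.*

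*Proof.* By (7), $w_n=v_n/\rho_n$ is bounded in $Y$. We may assume $w_n\to w$ weakly in $Y$, in $L^2_{\rm loc}$ and a.e. By (A3), $2R_\Psi(v_n)/\rho_n^2\to V_\Psi w\cdot w$ a.e. Fatou's lemma and (7) give
$$\tfrac12\|w\|_Y^2+\int V_\Psi w\cdot w\le1 .$$

It remains to show that $F_n=(\nabla G(\varphi+v_n)-\nabla G(\varphi))/\rho_n$ tends to $Vw$ in $L^1(E)$ for each ball $E$.

The functions $F_n1_{\{|v_n|\le1\}}$ tend to $Vw$ a.e. They are bounded by $\Lambda|w_n|$, which converges in $L^1(E)$. Hence they tend to $Vw$ in $L^1(E)$.

On $E$ we have
$$\Psi(\varphi+v_n)\le R_\Psi(v_n)+C_E(1+|v_n|).\tag{9}$$
By (3), on $E\cap\{|v_n|>1\}$ it follows that $\rho_n|F_n|\le C_E(R_\Psi(v_n)+|v_n|^2)$. By (7), the integral of $|F_n|$ over this set is $O(\rho_n)$. ∎

## 3. A Chetaev function of finite rank

Let
$$h(v)=\langle Hv,v\rangle=\|v\|_X^2-\int D^2\Phi(\varphi)v\cdot v .$$
This form is bounded on $X$, and (5) gives
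$$h(v)+m(v)\ge\tfrac34\|v\|_X^2 .\tag{10}$$

**Proposition 5.** *For each $\gamma>0$, only finitely many eigenvalues have real part at least $\gamma$. Suppose none has real part equal to $\gamma$. Then there is a finite sum $Q(v)=\sum_i\epsilon_i\langle v,\xi_i\rangle^2$, with $\xi_i\in\mathcal D$ and $\epsilon_i=\pm1$, such that*
$$2\sum_i\epsilon_i\langle v,\xi_i\rangle\langle JHv,\xi_i\rangle-2\gamma Q(v)\ge m(v)-\tfrac18\|v\|_X^2\qquad(v\in X).\tag{11}$$
*If $\gamma>\lambda_*$, then $Q\le0$. If $\gamma<\lambda_*$, there is $\zeta\in\mathcal D$ with $Q(\zeta)=1$ and $h(\zeta)<\gamma$.*

*Proof.* **Step 1: the transposed generator.** Since $V_\Psi\in L^s_{\rm loc}$, the norms of $X$ and $H^1$ are equivalent on functions supported in a fixed ball. Cutting off and mollifying shows that $\mathcal D$ is dense in $X$, so $X^*$ is a space of distributions. Also $\mathcal D$ is dense in $X^*$, because it separates the points of $X$.

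Define an operator on $X^*$ by
$$\mathcal T\xi=-HJ\xi,\qquad D(\mathcal T)=\{\xi\in X^*:J\xi\in X\}.$$
Then $\langle\mathcal T\xi,v\rangle=\langle JHv,\xi\rangle$ for $\xi\in\mathcal D$ and $v\in X$.

Give $X$ the inner product associated with $h+m$, give $X^*$ the dual inner product, and let $\mathcal R:X\to X^*$ be the Riesz map. Put $\mathcal T_0=-\mathcal RJ$ on $D(\mathcal T)$. Then
$$(\mathcal T-\mathcal T_0)\xi=-\sum_j\langle\xi,J\psi_j\rangle\psi_j ,$$
which is a bounded operator of finite rank. In particular, the graph norm of $\mathcal T$ is equivalent to $\|\xi\|_{X^*}+\|J\xi\|_X$.

The space $\mathcal D$ is a core for $\mathcal T$. Indeed, the multipliers $\chi_n$ converge strongly to the identity on $X$, so they are uniformly bounded on $X$ and on $X^*$. By density of $\mathcal D$, they also converge strongly on $X^*$. Hence compactly supported elements are dense in $D(\mathcal T)$. These belong to $H^1$ and can be mollified.

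Consequently the identity $\langle\xi',J\xi\rangle=-\langle\xi,J\xi'\rangle$ extends from $\mathcal D$ to $D(\mathcal T)$. Since
$$(\mathcal T_0\xi,\xi')_{X^*}=-\langle\xi',J\xi\rangle,$$
the operator $\mathcal T_0$ is skew-symmetric. If $\xi'\in D(\mathcal T_0^*)$, testing with $\xi\in\mathcal D$ gives $J\xi'=\mathcal R^{-1}\mathcal T_0^*\xi'\in X$. Thus $\mathcal T_0$ is skew-adjoint.

**Step 2: dichotomy.** By Stone's theorem and Duhamel's formula, $\mathcal T$ generates a group, and $e^{t\mathcal T}$ is a compact perturbation of an isometry. So $e^{t(\mathcal T-\gamma)}$ is a quasi-compact semigroup for every $\gamma>0$.

We use the structure theorem for such semigroups [9, §V.3]. It says that the spectrum of $\mathcal T$ in $\{\operatorname{Re}\lambda\ge\gamma\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. Moreover, if $P$ is their spectral projection, then $e^{t(\mathcal T-\gamma)}(1-P)$ decays exponentially in norm as $t\to+\infty$.

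These spectral points are exactly the eigenvalues of the transpose of $\mathcal T$ in that half-plane. Since $\mathcal D$ is a core, they are the eigenvalues of $JH$ there. This proves the first assertion. The projection $P$ is real, and $P=0$ if $\gamma>\lambda_*$.

**Step 3: construction of $Q$.** For $\xi\in D(\mathcal T)$ put
$$q_\xi(v)=2\langle\xi,v\rangle\langle(\mathcal T-\gamma)\xi,v\rangle .$$
The map $\xi\mapsto q_\xi$ is continuous from the graph norm to the norm of bounded quadratic forms on $X$. For $t\ge0$ define
$$\xi_j^+(t)=e^{-t(\mathcal T-\gamma)}P\psi_j,\qquad \xi_j^-(t)=e^{t(\mathcal T-\gamma)}(1-P)\psi_j .$$
These curves are continuous and decay exponentially in the graph norm. Since $\frac d{dt}\langle\xi_j^\pm,v\rangle^2=\mp q_{\xi_j^\pm}(v)$, we have
$$2\sum_j\int_0^\infty\big(q_{\xi_j^+(t)}(v)-q_{\xi_j^-(t)}(v)\big)dt=2\sum_j\big(\langle P\psi_j,v\rangle^2+\langle(1-P)\psi_j,v\rangle^2\big)\ge m(v).$$

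The integrals converge in norm. Approximate them by finite Riemann sums, absorb the positive weights using $cq_\xi=q_{\sqrt c\,\xi}$, and approximate the resulting vectors by elements of the core $\mathcal D$. This produces a finite sum $\sum_i\epsilon_iq_{\xi_i}$ within $\frac18\|v\|_X^2$ of the left side, which is (11). If $P=0$, all the signs are negative.

**Step 4: the vector $\zeta$.** Suppose $JHe_0=\lambda e_0$ with $e_0\ne0$ and $\operatorname{Re}\lambda>\gamma$. Let $e(t)$ be the real or the imaginary part of $e^{\lambda t}e_0$ in the complexification, chosen not to vanish identically.

Then $e'=JHe\in X$, so $He\in D(\mathcal T)$ and
$$\frac d{dt}h(e)=2\langle He,JHe\rangle=0 .$$
Letting $t\to-\infty$ gives $h(e)\equiv0$. By (10) and (11),
$$\frac d{dt}\big(e^{-2\gamma t}Q(e(t))\big)\ge\tfrac58e^{-2\gamma t}\|e(t)\|_X^2 .$$
Integration over $(-\infty,0]$ yields $Q(e(0))>0$. Approximate $e(0)$ in $X$ by test functions and normalize to obtain $\zeta$. ∎

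Define the derivative of $Q$ along the nonlinear equation by
$$\dot Q(v)=2\sum_i\epsilon_i\langle v,\xi_i\rangle\langle\mathcal N(v),\xi_i\rangle ,$$
and define $\dot m$ in the same way.

**Proposition 6.** *There are $\rho_0\in(0,r_0/4]$ and $C$ such that, on the set $\mathcal U=\{v:\|v\|_Y\le r_0,\ \rho(v)\le\rho_0\}$,*
$$\dot Q\ge2\gamma Q+\tfrac12\rho^2-2\Sigma,\qquad |\dot Q|+|\dot m|\le C\rho^2 .\tag{12}$$

*Proof.* The first inequality is equivalent to $\dot Q-2\gamma Q-m\ge-\frac12\rho^2$. Both inequalities are trivial when $\rho(v)=0$, since then $v=0$.

Take any sequence as in Lemma 4. Along a subsequence, $\dot Q(v_n)/\rho_n^2$ and $\dot m(v_n)/\rho_n^2$ converge to finite limits. By (11),
$$\lim\frac{\dot Q(v_n)-2\gamma Q(v_n)-m(v_n)}{\rho_n^2}\ge-\tfrac18\|w\|_X^2\ge-\tfrac14 .$$
So (12) cannot fail for every $n$ with $\rho_0=1/n$ and $C=n$. ∎

## 4. Proof of Theorem 1

Proposition 5 shows that $\lambda_*<\infty$. Let $0<\gamma<\lambda_*$. Increasing $\gamma$ slightly only strengthens the conclusions, so we may assume that it is not the real part of an eigenvalue. Take $Q$ and $\zeta$ from Proposition 5.

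By (6), (A3) and dominated convergence, $2\Sigma(\delta\zeta)=\delta^2h(\zeta)+o(\delta^2)$. Thus, for small $\delta$,
$$2\Sigma(\delta\zeta)\le\gamma\delta^2 .\tag{13}$$

### Step 1: growth

Call a weakly continuous $v:[0,T]\to Y$ a *trajectory* if it has the following three properties.

* $v(0)=\delta\zeta$ and $\Sigma(v(t))\le\Sigma(\delta\zeta)$.
* For each of the finitely many test functions $\psi$ occurring in $Q$ and $m$, the function $\langle v,\psi\rangle$ is absolutely continuous with derivative $\langle\mathcal N(v),\psi\rangle$.
* There is a continuous function $\ell$ with $\big|\|v(t)\|_Y^2-\ell(t)\big|\le r_0^2/4$.

The third property is a substitute for strong continuity.

**Claim.** *There is $C_1$ such that the following holds for all small $\eta>0$ and $0<\delta<\eta$. If a trajectory satisfies $Q(v)\le\eta^2$ on $[0,T]$, then $v(t)\in\mathcal U$ throughout, and $y(t)=Q(v(t))-\delta^2/2$ satisfies*
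$$y(0)=\delta^2/2,\qquad 2\gamma y\le y'\le C_1y,\qquad \rho(v)^2\le C_1y .\tag{14}$$

Let $[0,t_1]$ be the maximal initial interval on which the continuous function $m(v(t))$ is at most $\rho_0^2/2$. On it, $2\Sigma+m\le\rho_0^2$ by (13).

By (7), at each such time either $\|v\|_Y^2\le r_0^2/8$ or $\|v\|_Y^2>r_0^2$. In the first case $\ell\le3r_0^2/8$, and in the second $\ell>3r_0^2/4$. Since $\ell$ is continuous, the first case persists. So $v\in\mathcal U$ on $[0,t_1]$.

There, (12) and (13) give
$$y'\ge2\gamma y+\tfrac12\rho^2 .$$
Hence $y\ge\delta^2/2$ and $\frac d{dt}m(v)\le2Cy'$. It follows that
$$m(v)\le\delta^2m(\zeta)+2Cy\le C'y,\qquad \rho^2\le\gamma\delta^2+m(v)\le(2\gamma+C')y .$$
Together with (12), this proves (14) on $[0,t_1]$. If $C'\eta^2<\rho_0^2/2$, maximality forces $t_1=T$. The claim is proved.

By (14), $Q(v(t))\ge\frac12\delta^2e^{2\gamma t}$ until $Q$ reaches $\eta^2$. So, if $\eta^2<\frac12$, a trajectory defined on $[0,T_\delta]$ reaches a point where
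$$Q(v)=\eta^2,\qquad\|v\|_Y^2\le2C_1\eta^2 .\tag{15}$$

### Step 2: separation from $\mathcal O$

Let $w=\tilde\varphi-\varphi$ with $\tilde\varphi\in\mathcal O$. Then $\Sigma(w)=0$ and $\mathcal N(w)=0$. If $\|w\|_Y$ is small, then $w\in\mathcal U$, and (12) gives $Q(w)\le0$.

There are a ball $\Omega$, containing the supports of the $\xi_i$, and a number $\varepsilon_0>0$ such that $\|w\|_{L^2(\Omega)}\le\varepsilon_0$ already implies this smallness. Otherwise some sequence in $\mathcal O$ would converge to $\varphi$ in $L^2_{\rm loc}$ while staying away from $\varphi$ in $Y$. This is impossible, because the sequence converges weakly in $Y$ and its norms equal $\|\varphi\|_Y$.

Now fix $\eta$ small. If $v$ satisfies (15) and $\|v-w\|_{L^2(\Omega)}\le\eta$, then $\|w\|_{L^2(\Omega)}\le C\eta\le\varepsilon_0$. Therefore
$$\eta^2\le Q(v)-Q(w)\le C\eta\|v-w\|_{L^2(\Omega)} .$$
So there is $\varepsilon_1>0$, independent of $\delta$, such that (15) implies
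$$\operatorname{dist}_{L^2(\Omega)}(\varphi+v,\mathcal O)\ge\varepsilon_1 .\tag{16}$$

### Step 3: proof of (a)

Suppose an admissible solution $u=\varphi+v$ stays within $\varepsilon$ of $\mathcal O$ in $Y$. Then $\big|\|u\|_Y-\|\varphi\|_Y\big|<\varepsilon$, and
$$\|v\|_Y^2=\|u\|_Y^2-\|\varphi\|_Y^2-2(v,\varphi)_Y .$$
For small $\varepsilon$, $v$ is therefore a trajectory, with $\ell=-2(v,\varphi)_Y$. It reaches a point satisfying (16). Since $Y$ embeds in $L^2(\Omega)$, this is a contradiction when $\varepsilon$ is small.

### Step 4: proof of (b) and (c)

Choose increasing finite-dimensional complex subspaces $D_n\subset\mathcal D$. We require that they contain $\zeta$ and all $\psi_j,\xi_i$, and that their union be sequentially dense in $\mathcal D$. The $L^2$-orthogonal projection $\Pi_n$ onto $D_n$ extends to distributions and commutes with $J$.

By Peano's theorem we can solve
$$v_n'=\Pi_n\mathcal N(v_n),\qquad v_n(0)=\delta\zeta .$$
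The restriction of $\Sigma$ to $D_n$ is $C^1$ with gradient $J^{-1}\Pi_n\mathcal N$, so it is conserved. Thus $v_n$ is a trajectory. By Step 1, it can be continued within $\mathcal U$ up to a first time $t_n\le T_\delta$ at which (15) holds. Extend it as a constant after $t_n$.

By (7) and (9), $\Psi(\varphi+v_n(t))$ is bounded in $L^1$ of each ball, uniformly in $n$ and $t$. By (3), the functions $\nabla G(\varphi+v_n(t))$ are then uniformly integrable on each ball. In particular, for $\psi\in D_j$, the functions $\langle v_n,\psi\rangle$ with $n\ge j$ are uniformly Lipschitz in time.

By the Arzelà–Ascoli theorem, along a subsequence $t_n\to t_\delta$ and $v_n(t)\rightharpoonup v(t)$ in $Y$, uniformly in $t$ against each test function. For each $t$, Rellich's and Vitali's theorems give
$$\nabla G(\varphi+v_n(t))\to\nabla G(\varphi+v(t))\quad\text{in }L^1_{\rm loc},$$
with bounds uniform in $t$. Hence $\varphi+v$ is a weak solution on $[0,t_\delta]$. It is admissible by the semicontinuity in Lemma 3. Also $v(t_\delta)$ satisfies (15), and hence (16). This proves (b).

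For (c), use the initial value $\zeta/n$ in the $n$-th system. By (14), $t_n\to\infty$ and
$$\|v_n(t_n+t)\|_Y^2\le2C_1\eta^2e^{2\gamma t}\qquad(-t_n\le t\le0).$$
Apply the same compactness argument to $v_n(t_n+\cdot)$. The limit is a weak solution on $(-\infty,0]$. It obeys the same bound, satisfies $\Sigma\le0$, and satisfies (15) at $t=0$.

### Step 5: proof of (d)

Let $\gamma>\lambda_*$, and take the corresponding $Q\le0$ and $\mathcal U$. Put $v=u-\varphi$, so that $\Sigma(v(t))\le\delta^2$. As long as $v\in\mathcal U$, integration of (12) gives
$$\tfrac12\int_0^te^{-2\gamma t'}\rho(v(t'))^2\,dt'\le-Q(v(0))+\delta^2/\gamma\le C\delta^2 .$$
Since $|\dot m|\le C\rho^2$, we obtain $m(v(t))\le C\delta^2e^{2\gamma t}$. Then $\|v(t)\|_Y^2\le2\rho^2\le C\delta^2e^{2\gamma t}$. The continuity argument of Step 1 shows that $v$ stays in $\mathcal U$ while $\delta e^{\gamma t}\le c$, for small $c$. ∎

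## 5. Proof of Theorem 2

By Theorem 1, it suffices to find a positive eigenvalue. The auxiliary notation in this section is independent of Sections 2–4. Solutions of (2) belong to $H^3$ and decay exponentially with their derivatives, which justifies the integrations by parts below.

Put
$$a=p-1,\qquad W=|\varphi|^a,\qquad K=1-\Delta,\qquad L_-=K-W,\qquad L_+=K-pW .$$
Then $L_-\varphi=0$ and $L_+\partial_j\varphi=0$. The eigenvalue problem is
$$L_-v_2=\lambda v_1,\qquad L_+v_1=-\lambda v_2 .$$

### 5.1 A criterion, and the proof of (iii)

Zero is an isolated point of the spectrum of $L_-$. Let $L_-^{-1}$ denote the inverse on $(\ker L_-)^\perp$, extended by zero on the kernel. Put $U=aW$, so that $L_+=L_--U$.

**Lemma 7.** *If $\langle L_-^{-1}U\psi,U\psi\rangle>\langle U\psi,\psi\rangle$ for some real $\psi\in L^2$, then there is a positive eigenvalue.*

*Proof.* For $\lambda>0$ consider the Birman–Schwinger operator
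$$B_\lambda=U^{1/2}L_-(L_-^2+\lambda^2)^{-1}U^{1/2}.$$
It is compact, self-adjoint and norm continuous in $\lambda$. It tends to $0$ as $\lambda\to\infty$, and to $U^{1/2}L_-^{-1}U^{1/2}$ as $\lambda\to0$. By hypothesis, the latter operator has an eigenvalue above $1$. So $B_\lambda f=f$ for some $\lambda>0$ and $f\ne0$.

Put $w=(L_-^2+\lambda^2)^{-1}U^{1/2}f$, $v_1=L_-w$ and $v_2=\lambda w$. Then $U^{1/2}v_1=f\ne0$ and $L_-v_2=\lambda v_1$. Also $L_-v_1+\lambda v_2=U^{1/2}f=Uv_1$, that is, $L_+v_1=-\lambda v_2$. ∎

For (iii), take $\psi=x\cdot\nabla\varphi+\frac2a\varphi$. Then $L_+\psi=-2\varphi$, so $U\psi=L_-\psi+2\varphi$. The function
$$\psi_0=x\cdot\nabla\varphi+\tfrac N2\varphi=-\tfrac14L_-(|x|^2\varphi)$$
is orthogonal to $\ker L_-$ and differs from $\psi$ by a multiple of $\varphi$. Hence $L_-^{-1}U\psi=\psi_0$, and
$$\langle L_-^{-1}U\psi-\psi,U\psi\rangle=\Big(N-\frac4a\Big)\|\varphi\|_2^2 .$$
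This is positive when $p>1+4/N$, which proves (iii).

### 5.2 Without a positive eigenvalue, the second moment is small

From now on $\varphi$ is radial. Let $M=\|\varphi\|_2^2$ and
$$\kappa_j=\frac1M\int|x|^j|\nabla\varphi|^2,\qquad \pi_j=\frac1M\int|x|^j|\varphi|^{p+1},\qquad\sigma=\frac1M\int|x|^2\varphi^2 .$$
Testing (2) with $\varphi$ and with $|x|^2\varphi$ gives $\pi_0=\kappa_0+1$ and $\pi_2=\kappa_2+\sigma-N$. The radial equation also gives
$$\big(\varphi'^2+(1-b)|\varphi|^{p+1}-\varphi^2\big)'=-\frac{2(N-1)}r\varphi'^2 .$$
Multiply this by $r^N$ and by $r^{N+2}$, and integrate. Eliminating $\pi_2$, we obtain
$$\pi_0=\frac1{1-\beta},\qquad\kappa_0=\frac\beta{1-\beta},\qquad6\kappa_2=(N+2)\big(b(\kappa_2+\sigma)+N(1-b)\big).$$
Introduce
$$y=\frac{2b\sigma}{N(1-b)},\qquad t=\frac\sigma{\kappa_2+\sigma}\in(0,1),\qquad\theta=\beta+b=\frac{(N+2)b}2 .$$
The identity for $\kappa_2$ becomes
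$$1-t=\frac\theta3\Big(1+\frac{2t}y\Big).\tag{17}$$

**Lemma 8.** *If there is no positive eigenvalue, then*
$$4t-\frac{1-2b}{1+b}\,y\ge\frac{3(1-\beta)}{(1+b)^3}.\tag{18}$$

*Proof.* **A spectral gap.** Suppose $K\psi=\nu W\psi$ with $\psi\ne0$ and $1<\nu<p$. Then $L_-\psi=\frac{\nu-1}aU\psi$, so
$$\langle L_-^{-1}U\psi,U\psi\rangle=\frac a{\nu-1}\langle U\psi,\psi\rangle>\langle U\psi,\psi\rangle .$$
Lemma 7 excludes this. Thus the compact self-adjoint operator $Z=K^{-1/2}WK^{-1/2}$ has no spectrum in $(1/p,1)$, and $(1-Z)(1-pZ)\ge0$.

Equivalently, the symmetric form $F(f,f')=\langle L_-f,K^{-1}L_+f'\rangle$ is nonnegative. Write $\|f\|_{-1}^2=\langle f,K^{-1}f\rangle$. Since $L_+=pL_--aK$,
$$F(f,f)=p\|L_-f\|_{-1}^2-a\langle L_-f,f\rangle=\frac1p\Big(\|L_+f\|_{-1}^2+a\langle L_+f,f\rangle\Big).\tag{19}$$

Let $\phi(s)=M^{-1/2}\hat\varphi(\xi)$ with $s=|\xi|$, using the unitary Fourier transform. Put $\tau=s^2/(1+s^2)$. Integrals of $\phi$ are taken over $\xi\in\mathbb R^N$. Plancherel's theorem gives
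$$\int\phi^2=1,\qquad\int s^2\phi^2=\kappa_0,\qquad\int\phi'^2=\sigma,\qquad\int s^2\phi'^2=\kappa_2 .$$

**First test.** We have $L_-(x_j\varphi)=-2\partial_j\varphi$ and $\langle L_-(x_j\varphi),x_j\varphi\rangle=M$. Insert $f=x_j\varphi$ in (19) and sum over $j$:
$$I:=\int\tau\phi^2\ \ge\ I_0:=\frac{aN}{4p}=\frac\beta{1+b}.\tag{20}$$

**Second test.** Let $f_1=x_1x_2\varphi$ and $f_2=x_1\partial_2\varphi=x_2\partial_1\varphi$. Then
$$L_-f_1=-4f_2,\quad L_+f_2=-2\partial_1\partial_2\varphi,\quad\langle L_-f_1,f_1\rangle=\frac{2M\sigma}N,\quad\langle L_+f_2,f_2\rangle=\frac{M\kappa_0}N .$$
For $c\ge0$, the two expressions in (19) give
$$0\le F(f_1+2pcf_2,f_1+2pcf_2)=16p\|f_2+c\,\partial_1\partial_2\varphi\|_{-1}^2-\frac{2aM\sigma}N+\frac{4pac^2M\kappa_0}N .$$
The Fourier transform of $f_2+c\,\partial_1\partial_2\varphi$ is $-M^{1/2}\xi_1\xi_2(\phi'/s+c\phi)$. The mean of $\xi_1^2\xi_2^2$ over the unit sphere is $1/(N(N+2))$. Therefore
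$$\int\tau(\phi'+cs\phi)^2-\frac{a(N+2)}{8p}\sigma+\frac{a(N+2)}4c^2\kappa_0\ge0 .\tag{21}$$

We bound the three terms of the expanded square. Jensen's inequality for the concave function $z/(1+z)$ gives
$$\int\tau\phi'^2\le\frac{\sigma\kappa_2}{\sigma+\kappa_2}=\sigma(1-t).$$
Integration by parts, the Cauchy–Schwarz inequality and (20) give
$$-2\int\tau s\phi\phi'=NI+2\int\frac{\tau^2}{s^2}\phi^2\ge NI_0+\frac{2I_0^2}{\kappa_0}=\frac{(N+2)\beta}{(1+b)^2}=:A_1 .$$
Finally, $\int\tau s^2\phi^2=\kappa_0-I\le\kappa_0-I_0$, and
$$\kappa_0-I_0+\frac{a(N+2)}4\kappa_0=\frac{(N+2)b\kappa_0}{1-b^2}=:A_2 .$$

Take $c=A_1/(2A_2)$ in (21). Since $a/p=2b/(1+b)$, we get
$$\sigma\Big(1-t-\frac{(N+2)b}{4(1+b)}\Big)\ge\frac{A_1^2}{4A_2}=\frac{N(N+2)(1-b)(1-\beta)}{8(1+b)^3}.$$
By (17), the left side equals
$$\frac{N(N+2)(1-b)}{24}\Big(4t-\frac{1-2b}{1+b}y\Big).$$
This proves (18). ∎

### 5.3 Sign changes force the second moment to be large

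**Lemma 9.** *If $\varphi$ has $k$ sign changes, then*
$$y\ge(1+b)(1-\beta)\,\Xi,\qquad\Xi:=\big((k+1)(1-\beta)\big)^{2/N}.\tag{22}$$

*Proof.* Let $q=p+1$, so that $1/q=(1-b)/2$ and $1/q'=(1+b)/2$. Let $f$ be the restriction of $\varphi$ to one nodal domain, extended by zero. Testing (2) with $f$ gives $\|f\|_{H^1}^2=\|f\|_q^q=:P_f$.

The sharp Hausdorff–Young inequality [3], followed by Hölder's inequality, gives
$$\|f\|_q^2\le(2\pi)^{-Nb}c_q^N\|\hat f\|_{q'}^2\le(2\pi)^{-Nb}c_q^NE^b\|f\|_{H^1}^2,$$
where
$$c_q=\frac{(q')^{1/q'}}{q^{1/q}},\qquad E=\int(1+|\xi|^2)^{-1/b}d\xi=\pi^{N/2}\frac{\Gamma((1-\beta)/b)}{\Gamma(1/b)} .$$
Thus $P_f\ge(2\pi)^Nc_q^{-N/b}E^{-1}$.

We have
$$\log c_q=b\log2-b-\tfrac12\int_0^b\log(1-z^2)\,dz,$$
so $c_q^{-1/b}\ge\frac e2\sqrt{1-b^2}$. Integrating the classical bound $(\log\Gamma)'(z)\ge\log z-1/z$ over $[(1-\beta)/b,\,1/b]$ gives
$$\log\frac{\Gamma(1/b)}{\Gamma((1-\beta)/b)}\ge\frac N2\log\frac1{eb}+\Big(1+\frac N2-\frac1b\Big)\log(1-\beta).$$
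Summing over the $k+1$ nodal domains, we obtain
$$\log\|\varphi\|_q^q\ge\log(k+1)+\frac N2\log\frac{\pi e(1-b^2)}b+\Big(1+\frac N2-\frac1b\Big)\log(1-\beta).\tag{23}$$

The probability density $\varrho=\varphi^2/M$ has second moment $\sigma$. Gaussians maximize entropy at fixed second moment, so
$$\int\varrho\log\varrho\ge-\frac N2\log\frac{2\pi e\sigma}N .\tag{24}$$
Jensen's inequality gives
$$-\log(1-\beta)=\log\int\varrho|\varphi|^a\ge\frac a2\Big(\log M+\int\varrho\log\varrho\Big).$$
Since $M=(1-\beta)\|\varphi\|_q^q$ and $1+2/a=1/b$, the last two inequalities imply
$$\frac N2\log\frac{2\pi e\sigma}N\ge\log\|\varphi\|_q^q+\frac1b\log(1-\beta).$$
Combined with (23), this reads $2b\sigma/N\ge(1-b^2)(1-\beta)\Xi$, which is (22). ∎

### 5.4 Proof of (i) and (ii)

Suppose there is no positive eigenvalue.

If $p<3$, then $b<\frac12$. Since $t<1$, (18) and (22) give $(1-2b)(1-\beta)\Xi<4$. This contradicts the hypothesis of (ii).

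In case (i), we have $k\ge1$, $b\le\beta<\frac1{24}$ and $\theta<\frac1{12}$. Put $z=y/(1-\theta)$, and note that $\frac{1-\beta}{1-\theta}\ge1+b$. By (22),
$$z\ge(1+b)^2\Xi\ge1+2b+\frac2N\log(2-2\beta)\ge1+\frac2N\log2 ,$$
where we used $\log(1-\beta)\ge-2\beta$. As $2/N=b/\beta>24b$, it follows that
$$z-1>16b.\tag{25}$$

Next put $w=y/t$. Identity (17) gives
$$t=1-\theta+\frac{2\theta}3\Big(1-\frac1w\Big),\qquad w-1=\frac{3(1-\theta)}{3-\theta}(z-1).$$
Since $1-1/w\le w-1$,
$$\frac t{1-\theta}\le1+\frac{2\theta}{3-\theta}(z-1).$$
Divide (18) by $1-\theta$ and use $\frac{1-2b}{1+b}\ge1-3b$:
$$4+\frac{8\theta}{3-\theta}(z-1)-(1-3b)z\ge\frac3{(1+b)^2}\ge3-6b .$$
Equivalently,
$$\Big(1-3b-\frac{8\theta}{3-\theta}\Big)(z-1)\le9b .$$
The bracket is at least $1-\frac18-\frac8{35}>\frac35$. So $z-1\le15b$, contradicting (25). This proves (i).

### 5.5 Proof of (iv)

Now $-\Delta\varphi=\varphi\log|\varphi|$. Since $-\log|\varphi|\to+\infty$ at infinity, the comparison principle shows that $\varphi$ decays exponentially, and then so does $\varphi'$.

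The function $z\log|z|$ satisfies Osgood's uniqueness condition. Hence $\varphi(0)\ne0$ and all zeros of the radial profile are simple. So $\log|\varphi|\in L^s_{\rm loc}$ for every $s<\infty$, and (A1)–(A3) hold.

Here $L_-=-\Delta-\log|\varphi|$ has form domain $X$ and compact resolvent, and $L_+=L_--1$. If $L_-\psi=\nu\psi$ with $0<\nu<1$, then $\lambda=\sqrt{\nu(1-\nu)}$ is an eigenvalue, with $(v_1,v_2)=(\nu\psi,\lambda\psi)$.

Suppose there is no positive eigenvalue. Then $L_-$ has no spectrum in $(0,1)$, so $\|L_-f\|_2^2\ge\langle L_-f,f\rangle$ on its domain. For $f=x_1x_2\varphi$ this gives
$$8\kappa_2\ge(N+2)\sigma .$$

Apply the multipliers of Section 5.2, now with the radial energy $\varphi'^2+\varphi^2\log|\varphi|-\frac12\varphi^2$. They give
$$\frac1M\int\varphi^2\log|\varphi|=\kappa_0=\frac N4,\qquad12\kappa_2=(N+2)(\sigma+2N).$$
Hence $\sigma\le4N$. Also $\int\varrho\log\varrho=N/2-\log M$, so (24) yields
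$$M\le(2\pi e^2\sigma/N)^{N/2}\le2^N(2\pi e^2)^{N/2}.$$

The logarithmic Sobolev inequality [17, Theorem 8.14] states that
$$2\|\nabla f\|_2^2\ge\int f^2\log\frac{f^2}{\|f\|_2^2}+\frac N2\log(2\pi e^2)\,\|f\|_2^2 .$$
The restriction $f$ of $\varphi$ to a nodal domain satisfies $2\|\nabla f\|_2^2=\int f^2\log f^2$. Therefore $\|f\|_2^2\ge(2\pi e^2)^{N/2}$. Summing over the nodal domains gives $k+1\le2^N$, contrary to the hypothesis. ∎
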